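\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\rhom}{\rho_{\mathrm m}}

\title{\bf Joint Entropy Coding and Encryption\\ with Optimal Length and a Short Key}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The length of a compressed message carries information that encryption does not remove. We determine how short a lossless ciphertext can be when its maximal correlation with the message, length included, is at most $\rho$. For every finite source the least expected length lies between $H_\rho-2.17$ and $H_\rho+4$ bits. Here $H_\rho$ is an explicit entropy which rises from Shannon's entropy at $\rho=1$ to the logarithm of the number of messages as $\rho\to0$. A key of about $2\log(1/\rho)$ bits is enough to come within any fixed factor greater than one of the optimal redundancy, up to four bits.

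Our cipher pads the message to the longest code length among a geometric number of samples from the source, and then applies a keyed mixing map. For $n$ letters of a memoryless source with entropy $h$ and varentropy $V>0$, the optimal length is $nh+G(\rho)\sqrt{nV}+O(1)$, with an explicit $G$. The second term is attained exactly when the key length tends to infinity, however slowly. With a cat map built from the doubling map, the cipher runs in expected polynomial time for these sources.
\end{abstract}

\section{Introduction}
A sender who compresses a message and then encrypts it faces a plain question: how many bits must be sent so that an eavesdropper can predict almost nothing about the message? Logarithms below are to base 2.

Shannon treated the two requirements separately. Compression needs $H$ bits on average, where $H$ is the entropy~\cite{Sh48}, and perfect secrecy needs a key of at least $H$ bits~\cite{Sh49}. Nagaraj, Vaidya and Bhat~\cite{NVB} sought to meet both with a short key. They identified arithmetic coding with back-iteration of a Generalized Lur\"oth Series (GLS) map, and bent that map by a secret parameter. They claimed neither security nor optimality. Among the problems they left open were to quantify and minimize the loss of compression, and to disguise the length of the coded message efficiently.

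In this paper we solve these two problems for a known source, a key used once, and secrecy measured by maximal correlation. We find the least possible length to within a constant number of bits, and give a short-key cipher that reaches it. The best earlier cipher with proven secrecy and a key of constant size, due to Ryabko~\cite{Ry}, sends at least $n$ bits for an $n$-bit message from any source of full support. With the same key length and a stronger guarantee, ours sends $nh+O(\sqrt n)$ bits for a memoryless source.

Section 2 states the problem and the main theorem, and Section 3 reviews earlier work. We compute $H_\rho$ in Section 4 and find the best padding in Section 5. Section 6 proves the lower bounds. The mixing map is built in Section 7 and the cipher in Section 8. Section 9 treats memoryless sources, and Section 10 concludes.

\section{Joint Coding and Encryption: The Problem Statement}
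Our setting is as follows.
\begin{enumerate}
\item Known source: the message $X$ has a public distribution $P$ on a finite set $\X$, with all $P(x)>0$. We write $H=H(P)$ and $\iota(x)=-\log P(x)$.
\item One-time key: the key is independent of $X$. The encoder may also use private randomness. It outputs a binary string $C$ of length $L$.
\item Lossless coding: for each key, the possible ciphertexts form a prefix-free set, and each of them determines the message.
\item Unbounded eavesdropper: she sees $C$, and hence $L$. The \emph{leakage} is the maximal correlation $\rhom(X;C)$, the supremum of the correlation between a function of $X$ and a function of $C$.
\end{enumerate}

\subsection{Why maximal correlation?}
Suppose the leakage is at most $\rho$, and the eavesdropper guesses $f(X)$ by $\hat f(C)$. Let $C'$ be an independent copy of $C$, and let $a_i,b_i$ be the probabilities that $f(X)=i$ and that $\hat f(C)=i$. Then
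\[
\bigl|\Pr(\hat f(C)=f(X))-\Pr(\hat f(C')=f(X))\bigr|\le\rho\sum_i\sqrt{a_ib_i}\le\rho .
\]
So the ciphertext improves no guess about any function of the message by more than $\rho$. This is entropic security~\cite{RW,DS} for the source $P$; the implication is due to Li and El Gamal~\cite{LE}.

We use two standard facts. First, $\rhom(X;C)\le\rho$ holds if and only if $\Var\E[f(X)|C]\le\rho^2\Var f(X)$ for all $f$, and likewise with $X$ and $C$ exchanged. Second, $\rhom$ does not increase when either variable is passed through a channel.

\subsection{The main result}
Put $\theta=\rho^2$ and
\[
\psi(a)=\frac{a}{a+\theta(1-a)},\qquad \varphi(u)=1-\psi(1-u)=\frac{\theta u}{1-(1-\theta)u}.
\]
The map $\psi$ multiplies odds by $1/\theta$. Let $\mathcal B_\rho$ be the set of distributions $P'$ on $\X$ with $P'(A)\le\psi(P(A))$ for all $A\subseteq\X$, and define
\[
H_\rho=\max_{P'\in\mathcal B_\rho}H(P').
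\]
Thus $H_1=H$, and $H_\rho=\log|\X|$ for all small enough $\rho$.

\begin{theorem}\label{main}
Let $0<\rho<1$.
\begin{enumerate}
\item[(a)] Every cipher with leakage at most $\rho$ satisfies, whatever its key,
\[
\E L\ge H_\rho-\tfrac32\log e>H_\rho-2.17 .
\]
If the key takes $K$ values, then $K\ge\sum_x\psi(P(x))$. In particular, $\log K\ge2\log(1/\rho)-1$ when $\max_xP(x)\le\rho^2$.
\item[(b)] Let $s$ be an integer with $\delta:=2^{3-s}/\rho^2<1$. There is a cipher with a uniform $s$-bit key, leakage at most $\rho$, and
\[
\E L<H+\frac{H_\rho-H}{1-\delta}+4 .
\]
\item[(c)] At a cost of fewer than $2s$ further ciphertext bits, the cipher in (b) is explicit. For $n$ letters of a fixed memoryless source with rational probabilities, and rational $\rho$, it runs in expected time polynomial in $n$, $s$ and the bit size of $\rho$.
\end{enumerate}
\end{theorem}

Letting $s\to\infty$ places the optimal length in $[H_\rho-2.17,\,H_\rho+4]$. A key of
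\begin{equation}\label{key}
s=\lceil2\log(1/\rho)+\log(H_\rho-H+2)\rceil+3
\end{equation}
bits already gives $\E L<H_\rho+5$. A key of $\lceil2\log(1/\rho)\rceil+4$ bits, which does not depend on the source, gives redundancy below $2(H_\rho-H)+4$.

\section{Joint Entropy Coding and Encryption: Previous Work}
Grangetto, Magli and Olmo~\cite{Gr} swap the intervals of an arithmetic coder under a key, and Wen, Kim and Villasenor~\cite{Wen} split them. The non-linear GLS cipher of~\cite{NVB} has a short key, but no secrecy proof. A known-plaintext attack on it appears in~\cite{PZM}.

Provable secrecy with short keys began with Russell and Wang~\cite{RW} and Dodis and Smith~\cite{DS}. Li and El Gamal~\cite{LE} introduced the criterion that we use. For long uniform messages of fixed length they showed, using Ramanujan graphs, that $2\log(1/\rho)+O(1)$ key bits are necessary and sufficient. Ryabko~\cite{Ry} obtained $\epsilon$-entropic security for every known source with $2\log(1/\epsilon)+4$ key bits. He compresses the message, fills it out with random bits, and encrypts it. Our cipher follows the same outline.

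Perfect secrecy is known to cost $\log|\X|$ ciphertext bits~\cite{Ho}. Variable-length coding under other leakage measures is studied in~\cite{SP,ZOS}. Most recently, Oohama and Santoso~\cite{OS} showed that bounded mutual information allows rate $h$ when the key rate exceeds $h$, and is impossible when the key rate is below $h$. Padding on its own has been optimized for other criteria~\cite{TV,RR}.

These results leave the following gaps.
\begin{enumerate}
\item In~\cite{Gr,OS} the ciphertext length is a function of the message. Unless that function is constant, the leakage is $1$.
\item The ciphertexts of~\cite{LE,Ry} have a fixed length of at least $\log|\X|$. Ryabko's compression shortens the key, but not the transmission.
\item To our knowledge, the optimal length for $0<\rho<1$ was unknown even with an unlimited key.
\end{enumerate}

\section{$H_\rho$ is the Least Mean of a Geometric Maximum}
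Let $X_1,X_2,\dots$ be independent with law $P$. Let $N$ be independent of them, with $\Pr(N=k)=\theta(1-\theta)^{k-1}$ for $k\ge1$. Since $\E u^N=\varphi(u)$,
\begin{equation}\label{hit}
\Pr(X_i\in A\text{ for some }i\le N)=\psi(P(A)).
\end{equation}
For $z:\X\to\mathbb R$, put $\Gamma_\rho(z)=\E\max_{i\le N}z(X_i)$. Applying (\ref{hit}) to the sets $\{z>t\}$ gives
\begin{equation}\label{dom}
\E_{P'}z\le\Gamma_\rho(z)\qquad\text{for all }P'\in\mathcal B_\rho .
\end{equation}
Geometric maxima were studied by Marshall and Olkin~\cite{MO}, and $\psi$ is the upper probability of Walley's constant odds-ratio model~\cite{Wal}.

Number the messages $1,\dots,|\X|$ in order of decreasing probability, and put $F_j=P(\{1,\dots,j\})$, $F_0=0$. Take the least concave majorant of the points $(j,\varphi(F_j))$, and let $Q(j)>0$ be its slope on $[j-1,j]$. This is a case of the classical construction of a lexicographically optimal base~\cite{Fu}.

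\begin{lemma}\label{ent}
\begin{enumerate}
\item[(i)] $Q\in\mathcal B_\rho$ and $H_\rho=H(Q)=\Gamma_\rho(-\log Q)$.
\item[(ii)] If $\sum_x2^{-z(x)}\le1$, then $\Gamma_\rho(z)\ge H_\rho$.
\item[(iii)] $\Gamma_\rho(\iota)-2\log(1/\rho)\le H_\rho\le\Gamma_\rho(\iota)$.
\item[(iv)] If $0<\sigma<\rho<1$ and $\gamma=(\rho^{-2}-1)/(\sigma^{-2}-1)$, then $H_\sigma-H\le(H_\rho-H)/\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the law of $\max_{i\le N}X_i$ in this numbering. Its distribution function is $\varphi(F_j)$, and $R\in\mathcal B_\rho$ by (\ref{hit}). The linear pieces of the majorant divide the messages into blocks. On each block $Q$ is constant and has the same total as $R$. A final segment of a block has at most as much mass under $Q$ as under $R$.

(i) Given $A$, form $A'$ by replacing its part in each block by the final segment of the same size. Then
\[
Q(A)=Q(A')\le R(A')\le\psi(P(A'))\le\psi(P(A)),
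\]
so $Q\in\mathcal B_\rho$. Since $-\log Q$ is nondecreasing and constant on blocks, $\Gamma_\rho(-\log Q)=\E_R(-\log Q)=H(Q)$. For $P'\in\mathcal B_\rho$, Gibbs' inequality and (\ref{dom}) give $H(P')\le\E_{P'}(-\log Q)\le H(Q)$.

(ii) For the same two reasons, $\Gamma_\rho(z)\ge\E_Qz\ge H(Q)$.

(iii) The upper bound is (ii). Also $R(x)\le\psi(P(x))\le P(x)/\theta$, so $H_\rho\ge H(R)\ge\E_R\iota-\log(1/\theta)$, and $\E_R\iota=\Gamma_\rho(\iota)$.

(iv) The function $\tau\mapsto\tau a/(1-a+\tau a)$ is concave. It equals $a$ at $\tau=1$ and $\psi(a)$ at $\tau=\rho^{-2}=\gamma\sigma^{-2}+(1-\gamma)$. Hence $\gamma P'+(1-\gamma)P\in\mathcal B_\rho$ for every $P'\in\mathcal B_\sigma$. Concavity of entropy gives $H_\rho\ge\gamma H_\sigma+(1-\gamma)H$.
\end{proof}

\section{The Geometric Maximum is the Shortest Padding}
Suppose that message $x$ needs $z(x)$ bits. We ask how little padding will hide $z(X)$. The constraint comes from one inequality.

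\begin{lemma}\label{odds}
Let $\rhom(X;Y)\le\rho$. If an event determined by $X$, of probability $a$, implies an event determined by $Y$, of probability $b$, then $b\ge\psi(a)$.
\end{lemma}
\begin{proof}
We may assume $a>0$ and $b<1$. The covariance of the two indicators is $a(1-b)\le\rho\sqrt{a(1-a)b(1-b)}$. Squaring gives $a(1-b)\le\theta(1-a)b$, which is the claim.
\end{proof}

A single padding rule meets this bound at all thresholds at once. Take $X_1=X$, draw $N-1$ dummy messages $X_2,\dots,X_N$, and set
\[
T=\max_{i\le N}z(X_i).
\]

\begin{lemma}\label{pad}
We have $\rhom(X;T)\le\rho$. Every $L\ge z(X)$ with $\rhom(X;L)\le\rho$ satisfies $\Pr(L>t)\ge\Pr(T>t)$ for all $t$.
\end{lemma}
\begin{proof}
The second statement follows from Lemma~\ref{odds} and (\ref{hit}). For the first, let $F(t)=\Pr(z(X)\le t)$ and $c(t)=\E F(t)^{N-1}=\theta/(1-(1-\theta)F(t))$. Then
\begin{equation}\label{cond}
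\Pr(T\le t\,|\,X)=c(t)\,\mathbf 1\{z(X)\le t\},
\end{equation}
and $c(t)(1-F(t))=\theta(1-c(t)F(t))$. For $t\le u$ it follows that
\begin{align*}
\Cov\bigl(\Pr(T\le t|X),\Pr(T\le u|X)\bigr)&=c(t)F(t)\,c(u)(1-F(u))\\
&=\theta\,c(t)F(t)\,(1-c(u)F(u))\\
&=\theta\Cov(\mathbf 1\{T\le t\},\mathbf 1\{T\le u\}).
\end{align*}
These indicators span all functions of $T$. So $\Var\E[f(T)|X]=\theta\Var f(T)$ for every $f$.
\end{proof}

Maximal correlations of extremes of a fixed number of variables are computed in~\cite{BS,CC}. What matters here is that a geometric number scales the variance of every function by the same factor.

\section{No Cipher is Much Shorter than $H_\rho$}
We now prove Theorem~\ref{main}(a). A general cipher need not be a padded code, since its lengths may depend on the key in any way. We extract a code from it, and replace the indicators of Lemma~\ref{odds} by smooth test functions.

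\subsection{The length}
Assume $\E L<\infty$, and define
\[
z(x)=-\log\E[2^{-L}\,|\,X=x].
\]
For a fixed key, distinct messages have disjoint sets of ciphertexts, whose union is prefix-free. Kraft's inequality, averaged over the key, gives $\sum_x2^{-z(x)}\le1$. So $\Gamma_\rho(z)\ge H_\rho$ by Lemma~\ref{ent}(ii).

Let $\xi$ have $\Pr(\xi>u)=2^{-u}$ for $u\ge0$, and let $\eta$ be the maximum of two independent copies of $\xi$. Both are independent of everything else. We have $\E\xi=\log e$, $\E\eta=\frac32\log e$ and $\Pr(\eta<u)=(1-2^{-u})_+^2$.

Fix $t$, and put
\[
f(L)=\min(1,2^{t-L}),\quad w=\E f(L)=\Pr(L-\xi\le t),\quad \mu=w+\theta(1-w).
\]
Let $y(x)=\E[f(L)|X=x]$, so that $y(x)\le2^{t-z(x)}$. Since $0\le f\le1$, the leakage bound gives $\Var y(X)\le\theta w(1-w)$, that is, $\E y(X)^2\le w\mu$. Therefore
\[
\E(\mu-y(X))^2\le\mu^2-\mu w .
\]
On the other hand, for every $x$,
\[
(\mu-y(x))^2\ge(\mu-2^{t-z(x)})_+^2=\mu^2\Pr\bigl(z(x)-\eta>t-\log\mu\bigr).
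\]
Together these give $\Pr(z(X)-\eta>t-\log\mu)\le1-w/\mu$.

Let $W=\max_{i\le N}(z(X_i)-\eta_i)$, with independent copies $\eta_i$ of $\eta$. As in (\ref{hit}),
\[
\Pr(W>t-\log\mu)\le\psi(1-w/\mu)=1-w .
\]
The law of $L-\xi$ is continuous, so for any $w\in(0,1)$ we may take $t$ to be its $w$-quantile. As $\mu\ge w$, the $w$-quantile of $W$ exceeds that of $L-\xi$ by at most $\log(1/w)$. Integrating over $w$ gives
\[
\E W\le\E(L-\xi)+\log e=\E L .
\]
Evaluating the maximum in $W$ at the first index that maximizes $z(X_i)$ gives $\E W\ge\Gamma_\rho(z)-\E\eta$. Hence $\E L\ge H_\rho-\frac32\log e$.

The prefix condition costs little. Any lossless cipher becomes prefix-free, with unchanged leakage, if we prepend a prefix code for $L$ of at most $2\log(L+1)+1$ bits. Without that condition the bound therefore holds for $\E L+2\log(\E L+1)+1$.

\subsection{The key}
By Lemma~\ref{odds}, the ciphertexts that message $x$ can produce have total probability at least $\psi(P(x))$. Each ciphertext can come from at most $K$ messages. Summing over $x$ gives $K\ge\sum_x\psi(P(x))$. If $P(x)\le\theta$, then $\psi(P(x))\ge P(x)/(2\theta)$, which gives the last claim. For uniform $P$ this is essentially the converse of~\cite{LE}. \qed

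\section{A Keyed Cat Map Mixes like a Ramanujan Graph}
We need a short-key cipher for uniform blocks.

\begin{lemma}\label{mix}
Let $J$ be uniform on $\{0,1\}^m$, and let $\kappa$ be an independent uniform key of $r\ge2$ bits. One can encrypt $J$ losslessly into a block $J'$ of fixed length, with $\rhom(J;J')^2\le2^{2-r}$, in either of two ways:
\begin{enumerate}
\item[(i)] with $m$ output bits;
\item[(ii)] with at most $m+2r+1$ output bits, using $O((m+r)r)$ bit operations.
\end{enumerate}
\end{lemma}

If $m\le r$, a one-time pad does both. So let $m>r$, and write $K=2^r$.

Part (i) is the expander cipher of~\cite{DS,LE}. Marcus, Spielman and Srivastava~\cite[Theorem 1.1]{MSS} proved that, for every size and every $K\ge3$, there are $K$ permutation matrices whose sum has norm at most $2\sqrt{K-1}$ on the vectors orthogonal to the constants. Letting $\kappa$ select the permutation gives $\rhom(J;J')\le2\sqrt{K-1}/K$.

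We prove (ii) by Fourier analysis of shears, as used by Gabber and Galil~\cite{GG}, and by Kesten's bound for trees~\cite{Ke}.

\subsection{The map}
Let $D$ be the left shift on $\{0,1\}^{\mathbb N}$. On binary expansions it is the doubling map, the GLS with two equal increasing branches. Identify the key with the polynomial $\kappa=\kappa_1D+\dots+\kappa_rD^r$ over $\mathbb F_2$. With digitwise addition, define $\Lambda_\kappa(u,v)=(u',v')$ by
\[
u'=u+\kappa v,\qquad v'=v+\kappa u'.
\]
Like Arnold's cat map, this is a product of two shears. It preserves the uniform measure, and its matrix is
\[
M_\kappa=U_-(\kappa)U_+(\kappa),\qquad
U_+(\kappa)=\begin{pmatrix}1&\kappa\\0&1\end{pmatrix},\quad
U_-(\kappa)=\begin{pmatrix}1&0\\\kappa&1\end{pmatrix}.
\]

\subsection{The graph of frequencies is a forest}
For a row vector $\omega\in\mathbb F_2[D]^2$, let $\chi_\omega(u,v)$ be $-1$ raised to the first digit of $\omega_1u+\omega_2v$. These Walsh functions form an orthonormal basis, and $\chi_\omega\circ\Lambda_\kappa=\chi_{\omega M_\kappa}$.

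Take two copies of the set of nonzero $\omega$. For each $\kappa$, join $\omega$ on the left to $\omega M_\kappa$ on the right by an edge labelled $\kappa$. Every vertex meets exactly one edge of each label. On functions of mean zero, the operator $f\mapsto\sum_\kappa f\circ\Lambda_\kappa$ has the same norm as the adjacency operator of this graph.

Suppose the graph has a cycle, possibly a double edge, with labels $k_1,\dots,k_{2l}$. Cyclically consecutive labels are distinct. Some $\omega\ne0$ is fixed by $M=M_{k_1}M_{k_2}^{-1}\cdots M_{k_{2l-1}}M_{k_{2l}}^{-1}$. With $k_{2l+1}=k_1$, this matrix is conjugate to
\[
\prod_{i=1}^lU_+(k_{2i-1}+k_{2i})\,U_-(k_{2i}+k_{2i+1}).
\]
Each of the $2l$ arguments is a nonzero polynomial without constant term, so it has positive degree. The trace is multilinear in these arguments, and their full product has coefficient $1$. All other terms have lower degree, so $\operatorname{tr}M\ne0$. In characteristic two, $\det M=1$ gives $\det(M-I)=\operatorname{tr}M\ne0$. So $M$ fixes no nonzero vector, a contradiction.

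The graph is thus a $K$-regular forest, and its norm is at most $2q$, where $q=\sqrt{K-1}$. To see this, root each tree and sum $2|ab|\le a^2/q+qb^2$ over the edges, with $a$ the value at the parent and $b$ the value at the child. For uniform $(u,v)$, the maximal correlation with $\Lambda_\kappa(u,v)$ is therefore at most $2\sqrt{K-1}/K$.

\subsection{Finite blocks}
Put $m_1=\lfloor(m-r)/2\rfloor$ and $m_2=m-m_1\ge m_1+r$. Place $m_1$ bits of $J$ at the start of $u$ and the other $m_2$ at the start of $v$. Fill the remaining places with private random bits; only finitely many will be read. Let $J'$ consist of the first $m_2+r$ digits of $u'$ and the first $m_2$ digits of $v'$. Its length is $2m_2+r\le m+2r+1$.

The receiver computes $v=v'+\kappa u'$ to $m_2$ places, and then $u=u'+\kappa v$ to $m_1$ places. Since $J$ is a function of $(u,v)$ and $J'$ is a function of $(u',v')$, the bound on maximal correlation carries over. \qed

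\section{Joint Entropy Coding and Encryption using Geometric Padding}
We now prove parts (b) and (c) of Theorem~\ref{main}. Put
\[
\lambda^2=2^{3-s}=\delta\rho^2,\qquad\sigma^2=\frac{\rho^2-\lambda^2}{1-\lambda^2}.
\]
Let $Q$ be the distribution of Lemma~\ref{ent} for the parameter $\sigma$, and let $z=\lceil-\log Q\rceil$. For each value $t$ of $z$, put $S_t=\{x:z(x)\le t\}$ and $m_t=\lceil\log|S_t|\rceil$.

\subsection{A uniform initial condition}
Given the padded length, the messages are far from equally likely, while Lemma~\ref{mix} needs an exactly uniform input. We obtain one from Walker's alias method~\cite{Wa}, in the prefix-sum form of~\cite{HS}.

Consider any distribution on $2^m$ items, scaled to have total mass $2^m$. Each item owns a cell of capacity $1$. Call an item \emph{light} if its mass is at most $1$, and \emph{heavy} otherwise. Let $d_1,d_2,\dots$ be the deficits of the light items and $e_1,e_2,\dots$ the excesses of the heavy ones. Write $\bar d_i,\bar e_j$ for their partial sums; the two totals are equal. Put
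\[
i(j)=\min\{i\ge0:\bar d_i\ge\bar e_j\},\qquad o_j=\bar d_{i(j)}-\bar e_j\in[0,1).
\]
The first value $o_0$ and the last value of $o_j$ are zero.

Each light item stays in its own cell. Heavy item $j$ fills the deficits of light cells $i(j-1)+1,\dots,i(j)$. It also puts $1-o_j$ in its own cell and $o_{j-1}$ in the cell of heavy item $j-1$. These pieces add up to $1+e_j$. Every cell is now full, and holds at most one item besides its owner.

Given an item, choose one of its pieces with probability proportional to size. Let $J$ be the cell, and let the bit $B$ say whether the item is its owner. Then $J$ is uniform and $(J,B)$ determines the item. In GLS terms, the cells partition $[0,1)$, each message occupies a union of intervals, and $J$ gives the first $m$ digits of a random initial condition in that union.

\subsection{The algorithm}
The key consists of a bit $b$ and a string $\kappa$ of $r=s-1$ bits.
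\begin{enumerate}
\item Draw the padded length $T$ of Section 5, with parameter $\sigma$. Say $T=t$.
\item Draw $(J,B)$ from the table for the distribution $\Pr(X=\cdot\,|\,T=t)$ on $S_t$, enlarged to $2^{m_t}$ items by items of mass zero.
\item Encrypt $J$ into $J'$ with $\kappa$, by Lemma~\ref{mix}.
\item Send a header for $t$ of $t+2-m_t$ bits, then $J'$, then $B\oplus b$.
\end{enumerate}
The headers can be chosen prefix-free, because
\[
\sum_t2^{m_t-t-2}\le\sum_t|S_t|\,2^{-t-1}\le\sum_x\sum_{t\ge z(x)}2^{-t-1}=\sum_x2^{-z(x)}\le1 .
\]
The header fixes the length of the rest, so the ciphertexts are prefix-free too. The receiver reads $t$, recovers $J$ and $B$, and looks up $X$.

\subsection{Secrecy}
Condition on $T=t$. Then $J$ is uniform, $X\to J\to J'$ is a Markov chain, and $B\oplus b$ is independent of $(X,J')$. By Lemma~\ref{mix}, the conditional maximal correlation of $X$ and $C$ is at most $\lambda$. Since $C$ determines $T$, every $f=f(X)$ satisfies
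\begin{align*}
\Var\E[f|C]&\le\Var\E[f|T]+\lambda^2\,\E\Var(f|T)\\
&=\lambda^2\Var f+(1-\lambda^2)\Var\E[f|T]\\
&\le\bigl(\lambda^2+(1-\lambda^2)\sigma^2\bigr)\Var f=\rho^2\Var f .
\end{align*}
The last inequality is Lemma~\ref{pad}. So the leakage is at most $\rho$.

\subsection{Length}
With Lemma~\ref{mix}(i) we have $L=T+3$. By Lemma~\ref{ent}(i),
\[
\E L=\Gamma_\sigma(z)+3<H_\sigma+4 .
\]
Since $\sigma^{-2}-1=(1-\rho^2)/(\rho^2-\lambda^2)$, the constant in Lemma~\ref{ent}(iv) is $\gamma=1-\delta$. This proves (b). Using the cat map adds at most $2r+1<2s$ bits.

\subsection{Complexity}
A memoryless source on a fixed alphabet has polynomially many type classes. List them in order of decreasing probability, and rank the messages in a class by enumerative coding~\cite{Co}. Within a class $F_j$ is linear in $j$, and $\varphi$ is convex. So the majorant of Section 4 has vertices only at class boundaries.

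It follows that $Q$, $z$ and $\Pr(X=\cdot\,|\,T=t)$ are constant on classes, with rational values computable in polynomial time. The length $T$ is sampled from (\ref{cond}), without drawing dummy messages. The sums $\bar d_i$ and $\bar e_j$ are piecewise linear with polynomially many pieces. They can be evaluated directly and inverted by binary search, so the table is never stored. All random choices have rational probabilities, and can be made exactly in expected polynomial time. This proves (c). \qed

\section{Compression Efficiency for Memoryless Sources}
Let $P=p^n$, where $p$ is a non-uniform distribution of full support on a finite alphabet. Let $h$ and $V>0$ be the mean and variance of $-\log p$ under $p$. Let $\Phi$ be the standard normal distribution function. Define $G(\rho)$ as the mean of the maximum of $N$ independent standard normal variables:
\[
G(\rho)=\int_0^1\Phi^{-1}\Bigl(\frac{w}{w+\rho^2(1-w)}\Bigr)dw .
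\]
It is positive for $\rho<1$. The mean maximum of $k$ such variables is at most $\sqrt{2\ln k}$ and asymptotic to it. Since $\E N=\rho^{-2}$ and $\ln N/\ln\rho^{-2}\to1$ in probability, $G(\rho)\sim2\sqrt{\ln(1/\rho)}$ as $\rho\to0$.

\begin{theorem}\label{iid}
\begin{enumerate}
\item[(a)] For fixed $0<\rho<1$, the least expected length is
\[
nh+G(\rho)\sqrt{nV}+O(1).
\]
It is reached with $\frac12\log n+O(1)$ key bits.
\item[(b)] For fixed $0<\rho<1$, the length $nh+G(\rho)\sqrt{nV}+o(\sqrt n)$ can be reached with $s_n$-bit keys if and only if $s_n\to\infty$.
\item[(c)] For $\rho=2^{-\beta n}$ with $\beta>0$, the least rate $\E L/n$ tends to
\[
h^*(2\beta):=\max\{H(q):\KL(q\|p)\le2\beta\}.
\]
It is reached with $2\beta n+O(\log n)$ key bits.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\Phi_n$ be the distribution function of $(\iota(X)-nh)/\sqrt{nV}$. For independent, identically distributed summands with a finite third moment, the mean central limit theorem gives $\int|\Phi_n-\Phi|=O(n^{-1/2})$~\cite{Go}. As $\varphi$ is Lipschitz,
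\[
\frac{\Gamma_\rho(\iota)-nh}{\sqrt{nV}}-G(\rho)=\int\bigl(\varphi(\Phi)-\varphi(\Phi_n)\bigr)=O(n^{-1/2}).
\]
Now apply Lemma~\ref{ent}(iii), Theorem~\ref{main} and (\ref{key}).

(b) If $s_n\to\infty$, then $\delta\to0$ in Theorem~\ref{main}(b). The converse is proved in Appendix A.

(c) By Theorem~\ref{main} and (\ref{key}), it suffices to show $H_\rho/n\to h^*(2\beta)$. The function $h^*$ is concave, so it is continuous at $2\beta$. A type class $A$ of type $q$ has size $2^{nH(q)+O(\log n)}$ and probability $2^{-n\KL(q\|p)+O(\log n)}$~\cite{CK}.

Take $Q$ from Lemma~\ref{ent}. Since $Q(A)\le P(A)/\theta$, the classes with $\KL(q\|p)>2\beta+\epsilon$ have total $Q$-mass $o(1)$. Hence $H_\rho\le nh^*(2\beta+\epsilon)+o(n)$.

For the lower bound, take classes $A$ whose types converge to some $q$ with $\KL(q\|p)<2\beta$. At most $2^t$ messages have $-\log Q\le t$. So $P(-\log Q>t)\ge P(A)/2$ for $t\le\log|A|-1$, and
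\[
H_\rho=\int_0^\infty\psi\bigl(P(-\log Q>t)\bigr)dt\ge(\log|A|-1)\,\psi(P(A)/2).
\]
The last factor tends to $1$, because $P(A)/\theta\to\infty$.
\end{proof}

In particular, a cipher with redundancy $o(\sqrt n)$ has leakage tending to $1$. No keyed deformation of a GLS map can keep the length of arithmetic coding and also hide the message in this sense, however long its key.

\subsection{A binary example}
Let $\Delta=\log(\max p/\min p)$. By Hoeffding's lemma, the mean maximum of $k$ independent copies of $\iota(X)$ is at most $nh+\Delta\sqrt{(n\ln k)/2}$. Jensen's inequality and Lemma~\ref{ent}(iii) then give, for all $n$ and $\rho$,
\[
H_\rho\le nh+\Delta\sqrt{n\ln(1/\rho)} .
\]
Take the source $p=(0.6,0.4)$ of~\cite{NVB}, with $n=10^6$ and $\rho=2^{-40}$. Then $nh<970{,}951$ and $H_\rho-nh<3{,}081$. A 90-bit key gives $\delta=1/128$. By Theorem~\ref{main}(c), the cat map cipher sends fewer than $974{,}300$ bits on average. Any fixed-length lossless cipher sends at least $1{,}000{,}000$.

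\section{Summary and Future Research Directions}
For every finite source, the cost of joint entropy coding and encryption at leakage $\rho$ is $H_\rho$, up to a constant number of bits. Geometric padding hides the length as cheaply as possible, and a short key hides the rest. For memoryless sources and fixed $\rho$, the compression rate remains Shannon's entropy, and we have found the redundancy up to a bounded term.

The guarantee has limits. It assumes a known source and a key used once, so it does not cover known-plaintext attacks on a reused key. Our lower bounds concern maximal correlation; entropic security is weaker and may allow a smaller redundancy. Two problems remain open. One is the exact coefficient of $\sqrt{nV}$ for a key of fixed length $s>2\log(1/\rho)+3$, which our results place in $(G(\rho),\,G(\rho)/(1-\delta)]$. The other is the optimal length when the source is known only to lie in a given family.

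\appendix
\section{A bounded key does not attain $G(\rho)$}
Suppose that, along a subsequence, ciphers with at most $K$ keys have leakage at most $\rho$ and $\E L\le nh+(G(\rho)+o(1))\sqrt{nV}$.

For real $u$, put $t=t(u)=nh+u\sqrt{nV}$. Let $S(u)$ be the set of messages that can have a ciphertext of length at most $t$. Write $F_n(u)=P(S(u))$ and $w_n(u)=\Pr(L\le t)$. Kraft's inequality gives $|S(u)|\le K2^t$. Hence, for every $a>0$,
\[
F_n(u)\le\Pr(\iota(X)\le t+a)+K2^{-a}.
\]
Taking $a=\log n$ gives $\limsup F_n(u)\le\Phi(u)$. Taking $a=|u|\sqrt{nV}/2$ and using Chebyshev's inequality gives $F_n(u)\le4/u^2+K2^{-|u|/2}$ for $u\le-1$ and $nV\ge1$.

The event $X\notin S(u)$ implies $L>t$. So Lemma~\ref{odds} gives $w_n\le\varphi(F_n)\le F_n$. Put $w=\varphi\circ\Phi$. Dominated convergence gives $\int(w_n-w)_+\to0$, using the bound above for $u\le-1$ and $1-w$ elsewhere. Our hypothesis on $\E L$ says that $\int(w-w_n)\le o(1)$. Thus $w_n\to w$ in $L^1$. The convergence is also pointwise, as the $w_n$ are monotone and $w$ is continuous. From $w_n\le\varphi(F_n)$ we now get $F_n\to\Phi$ pointwise.

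Let $Y_u=\Pr(X\in S(u)\,|\,C)$. It has mean $F_n$ and equals $1$ when $L\le t$. Splitting its variance according to this event,
\[
(1-w_n)\Var(Y_u\,|\,L>t)+\frac{w_n(1-F_n)^2}{1-w_n}=\Var Y_u\le\theta F_n(1-F_n).
\]
Since $w/(1-w)=\theta\Phi/(1-\Phi)$, the second term on the left and the right side have the same limit. So $\Var(Y_u\,|\,L>t)\to0$, while
\[
\E[Y_u\,|\,L>t]=1-\frac{1-F_n}{1-w_n}\longrightarrow(1-\theta)\Phi(u).
\]

Fix $u_1<\dots<u_{K+2}$. The event $L>t(u_{K+2})$ has probability bounded away from zero, and implies $L>t(u_i)$ for each $i$. Given this event, the $K+2$ numbers $Y_{u_i}$ are therefore distinct with probability tending to $1$. But the sets $S(u)$ are nested, and a ciphertext is compatible with at most $K$ messages. So $u\mapsto Y_u$ takes at most $K+1$ values, a contradiction. \qed

\end{document}
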